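# Constrained and Partial Level Planarity in $2^{O(k\log k)}n^{O(1)}$ Time for Vertex Cover Number $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klemz and Sieper solved Constrained Level Planarity in time $2^{O(k^2\log k)}n^{O(1)}$, where $k$ is the vertex cover number. They asked for the complexity of Partial Level Planarity under the same parameter. We solve a common generalization of both problems in time $2^{O(k\log k)}n^2+n^{O(1)}$. We also show that, already for Ordered Level Planarity, a $2^{o(k\log k)}n^{O(1)}$-time algorithm would solve $m\times m$ Permutation Clique in time $2^{o(m\log m)}$, and that there is no polynomial kernel unless coNP $\subseteq$ NP/poly.

## 1. Introduction

A *level graph* is a simple graph $G=(V,E)$ with a map $\gamma:V\to\mathbb R$ that gives adjacent vertices different values. These values are the *levels*. A *level planar drawing* is a crossing-free drawing in which each vertex $v$ has $y$-coordinate $\gamma(v)$ and each edge is strictly $y$-monotone. The following problems ask for such a drawing under additional constraints.

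* **Constrained Level Planarity (CLP).** On each level, the left-to-right order of the vertices must extend a given partial order.
* **Partial Level Planarity (PLP).** The drawing must extend a given level planar drawing of a subgraph $H$.
* **Ordered Level Planarity (OLP).** The order of the vertices on each level is given. This is a special case of both CLP and PLP.

Throughout, $n=|V|$ and $k$ is the vertex cover number of $G$.

### Previous results

Brückner and Rutter [3] introduced CLP and PLP, and Klemz and Rote [7] introduced OLP. All three are NP-hard even on disjoint unions of paths of bounded length [7, 8]. Unless P = NP, they are therefore not fixed-parameter tractable with respect to tree-width, tree-depth or feedback vertex set number. The number of levels [2] and the size of the undrawn part [5] have also been studied as parameters.

For the vertex cover number, the best previous result known to us is the $2^{O(k^2\log k)}n^{O(1)}$-time algorithm for CLP by Klemz and Sieper [8]. The usual reduction from PLP to CLP subdivides edges and does not preserve the parameter, and they pose PLP as an open problem.

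### New results

**Theorem 1.** CLP and PLP can be solved deterministically in time $2^{O(k\log k)}n^2+n^{O(1)}$ and polynomial space. The same holds for their common generalization PCLP, defined in Section 2. The algorithm returns a drawing if one exists.

This improves the exponent in [8] by a factor of $k$ and answers the open problem there.

We complement the algorithm with two reductions. In $m\times m$ *Permutation Clique*, the input is a graph on $[m]\times[m]$. The question is whether $\{(i,\pi(i)):i\in[m]\}$ is a clique for some permutation $\pi$.

**Theorem 2.** There is a polynomial-time many-one reduction from $m\times m$ Permutation Clique to OLP on forests with $k\le 48m+24$.

**Theorem 3.** There is a polynomial-time many-one reduction from CNF-SAT with $N$ variables, and any number of clauses of any width, to OLP on forests with $k\le 30(N+2)$. Hence OLP, CLP and PLP have no kernels of size polynomial in $k$ unless coNP $\subseteq$ NP/poly.

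Lokshtanov, Marx and Saurabh [9, Section 2.1] proved that a $2^{o(m\log m)}$-time algorithm for $m\times m$ Permutation Clique yields a subexponential algorithm for 3-SAT. In the customary terminology, Theorem 2 thus says that the exponent $k\log k$ is optimal under the Exponential Time Hypothesis. That hypothesis has recently been challenged (see [10]), so we state the results as reductions, which hold unconditionally. Under the weaker assumption that 3-SAT has no $2^{O(N^{1-\varepsilon})}$-time algorithm for any $\varepsilon>0$, Theorem 3 still excludes time $2^{O(k^{1-\varepsilon})}n^{O(1)}$.

### Method and credit

From [8] we take the classification of the vertices outside a vertex cover, the removal of isolated vertices, the use of left-to-right edge orders, and the plan of guessing a small structure. The existence of such edge orders goes back to Guibas and Yao [6]. We view them as visibility representations [11].

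The new ingredient is a normal form for these orders (Lemma 7). It lets us guess only $O(k)$ intervals, after which the rest of the problem is an instance of 2-SAT. The reductions build on the plug-and-socket idea of [2, 3].

## 2. Preliminaries

An edge or a monotone path *touches* all levels between the levels of its ends, inclusive. Its *trace* on such a level is its vertex on that level if it has one, and otherwise its edge that passes through the level. The *objects* of a level are the vertices on it and the edges passing through it.

A level planar drawing orders the objects of each level from left to right. Conversely, suppose we are given linear orders of the objects in which no two edges have their traces strictly ordered in opposite ways on two consecutive levels. Joining consecutive traces by straight segments then gives a level planar drawing. As usual, we identify a drawing with its orders. In PLP, these must agree with the given orders on the objects of $H$.

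**The problem PCLP.** The input consists of a level graph, a set $F\subseteq E$ of *fixed* edges, and a strict partial order $\prec_\ell$ for each level $\ell$. The order $\prec_\ell$ is defined on the vertices on $\ell$ and the fixed edges passing through $\ell$. Any two distinct traces of fixed edges on $\ell$ must be comparable. A *solution* is a level planar drawing whose orders extend all the $\prec_\ell$.

CLP is the case $F=\emptyset$. For PLP, take $F=E(H)$ and let $\prec_\ell$ be the given linear order on the objects of $H$.

**Lemma 4.** Consider a level planar drawing, and a partition of its edges into monotone paths, called *strands*, whose inner vertices have degree two in $G$. There is a linear order of the strands in which $e$ precedes $f$ whenever the trace of $e$ is strictly left of the trace of $f$ on some level.

*Proof.* Write $e<f$ if $e$ is strictly left of $f$ on some level. Distinct strands share only end vertices and do not cross. Hence $e<f$ implies that $e$ is weakly left of $f$ on every common level. In particular, the relation has no cycle of length two.

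Suppose it has a cycle, and take a shortest one. Let $f$ be a strand on it whose upper end is lowest, and let $e<f<g$ be consecutive on the cycle. Choose levels witnessing $e<f$ and $f<g$. All three strands touch the higher of these two levels, and there $e$ is strictly left of $g$. So $e<g$, which gives a shorter cycle. ∎

We call such an order a *sweep*. Number its strands $1,2,\dots$, and call the number $\tau(e)$ the *time* of $e$. For a non-isolated vertex $v$, let $I_v$ be the smallest closed interval containing the times of all strands that contain $v$.

A strand that touches $\gamma(v)$ without containing $v$ passes strictly left or strictly right of $v$. It therefore precedes or follows all strands containing $v$. This gives:

> **(★)** If $e$ touches $\gamma(v)$ and $\tau(e)\in I_v$, then $e$ contains $v$. Distinct vertices on one level have disjoint intervals.

## 3. The algorithm

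### 3.1 Preprocessing

Reject if $G$ is not planar. Delete the isolated vertices and restrict the partial orders, keeping the set of levels unchanged. The deleted vertices can be reinserted at the end, because every linear extension of an induced subposet extends to a linear extension of the whole poset.

Let $W$ be the set of ends of a maximal matching. It is a vertex cover with $|W|\le 2k$. A degree-two vertex outside $W$ is a *cap* if it is above both neighbors, a *cup* if it is below both, and a *transition vertex* otherwise. Let $K$ consist of

* the set $W$;
* all vertices of degree at least three;
* for each pair $\{a,b\}\subseteq W$, one lowest cap and one highest cup with neighborhood $\{a,b\}$, where these exist.

By the edge bound for bipartite planar graphs, at most $2|W|$ vertices outside $W$ have degree at least three. The pairs that are neighborhoods of degree-two vertices outside $W$ form a simple planar graph on $W$, so there are at most $3|W|$ of them. Hence
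$$\kappa:=|K|\le 9|W|\le 18k .$$

From now on, the words cap, cup, transition vertex and leaf refer only to vertices **outside** $K$, unless stated otherwise. An *ear* is a cap or a cup. We partition the edges into strands of two kinds.

* A *link* is an edge with both ends in $K$, or the two-edge path through a transition vertex.
* A *spoke* is an edge at a leaf or an ear. Its *root* is its end in $K$, which lies in $W$. Spokes with the same root are *siblings*.

For an ear $v$, let $a_v$ be the neighbor whose level is closer to $\gamma(v)$, breaking ties by a fixed order of $W$. Let $b_v$ be the other neighbor. Two ears are *twins* if they have the same level and the same neighbors.

For strands $e,f$, write $e\to f$ if on some level $\ell$ the trace of $e$ precedes the trace of $f$ in $\prec_\ell$. Every sweep of a solution respects this relation. We therefore reject if it has a cycle.

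### 3.2 Skeletons and schedules

A *skeleton* consists of

* an integer $p\le 10\kappa+1$, where the elements of $[p]$ are called *phases*;
* a nonempty interval $J_c\subseteq[p]$ for each $c\in K$;
* a list of at most $4\kappa$ pairs $(c,M)$, with $c\in K$ and $M\subseteq[p]$ an interval.

There are $2^{O(k\log k)}$ skeletons. A vertex $c\in K$ is *present* in phase $j$ if $j\in J_c$. It is *muted* in phase $j$ if $j\in M$ for some listed pair $(c,M)$.

A phase *admits* a strand $e$ if both of the following hold in that phase:

* The present vertices of $K$ on the levels touched by $e$ are exactly the ends of $e$ that lie in $K$.
* None of these ends is muted.

A phase is *clean* for an ear $v$ if every strand that it admits and that touches $\gamma(v)$ is a spoke with root $a_v$ or $b_v$. Both notions depend only on the input and the skeleton.

A *schedule* is a map $\phi$ from strands to phases with the following properties.

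* **(S1)** Phase $\phi(e)$ admits $e$.
* **(S2)** If $e\to f$, then $\phi(e)\le\phi(f)$.
* **(S3)** For each ear $v$, all phases between $\phi(a_vv)$ and $\phi(b_vv)$, inclusive, are clean for $v$.
* **(S4)** Call an ear $v$ *early* if $\phi(b_vv)<\min J_{a_v}$. Of any two twins, exactly one is early.

**Lemma 5.** Given a skeleton, we can find a schedule, or decide that none exists, in time $k^{O(1)}n^2$.

*Proof.* We use the standard threshold encoding. For each strand $e$ and each $0\le j\le p$, take a variable $x_{e,j}$ meaning $\phi(e)\le j$. Impose $\neg x_{e,0}$, $x_{e,p}$ and $x_{e,j-1}\Rightarrow x_{e,j}$. The four properties are expressed as follows.

* (S1): $x_{e,j}\Rightarrow x_{e,j-1}$ whenever $j$ does not admit $e$.
* (S2): $x_{f,j}\Rightarrow x_{e,j}$ for all $j$ whenever $e\to f$.
* (S3): $x_{e,j}\Rightarrow x_{f,j-1}$ and $x_{f,j}\Rightarrow x_{e,j-1}$ whenever $e,f$ are the spokes of an ear for which $j$ is not clean.
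* (S4): being early is expressed by a single variable, so each pair of twins needs two binary clauses.

There are $O(n)$ strands, so this 2-CNF formula has $O(kn^2)$ clauses and can be built in time $k^{O(1)}n^2$. Finally, 2-SAT is solvable in linear time [1]. ∎

### 3.3 From a schedule to a drawing

**Lemma 6.** Given a skeleton and a schedule, we can construct a solution in polynomial time.

*Proof.* Sort the strands by $\phi$, breaking ties by a topological order of $\to$. Let $\tau(e)$ be the rank of $e$. By (S2), $e\to f$ implies $\tau(e)<\tau(f)$. We first construct a drawing in which only siblings can cross, and then remove the crossings.

*Step 1: placing the objects.* Fix a level $\ell$. Let $L$ be the list of strands touching $\ell$, sorted by $\tau$.

Let $c\in K$ lie on $\ell$. A member of $L$ between two strands at $c$ has its phase in $J_c$, so it also ends at $c$, by (S1). Thus the strands at $c$ are consecutive in $L$. Give $c$ the $x$-coordinate $\tau(e)$ of any one of them.

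Let $v$ be an ear on $\ell$, with $a=a_v$ and $b=b_v$. Consider the part of $L$ from one spoke of $v$ to the other. By (S1) and (S3), it consists of spokes rooted at $a$ or $b$. Those rooted at $a$ have phases in $J_a$. Those rooted at $b$ touch $\gamma(a)$, so their phases are outside $J_a$.

The spoke $av$ is at one end of this part, and $J_a$ is an interval. Hence the root changes exactly once: from $b$ to $a$ if $v$ is early, and from $a$ to $b$ otherwise. Place $v$ midway between the $\tau$-values of the two consecutive members of $L$ at which the root changes. Two ears placed at the same point would be twins that are both early or both not early, which (S4) excludes.

Every other object on $\ell$ is the trace of exactly one strand $e$. Place it at $\tau(e)$.

The objects now have distinct positions. Each lies in the convex hull of the $\tau$-values of the strands whose trace it is. Since $\tau$ respects $\to$, the resulting order extends $\prec_\ell$. Do this for all levels, and join consecutive traces by straight segments.

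*Step 2: which edges can cross.* Partition $L$ into groups of consecutive strands:

* The strands at a vertex of $K$ on $\ell$ form a group.
* Each maximal run of consecutive sibling spokes whose root is not on $\ell$ forms a group.
* Each remaining link forms a group by itself.

Cut the horizontal line at the midpoints between adjacent groups. Each strand has its trace in the closed piece belonging to its group. For an ear on $\ell$ this holds because the ear was placed at the cut between the groups of its two spokes.

Consequently, strands in different groups have their traces weakly ordered according to $\tau$. Strands in the same group have the same trace or are siblings. So two strands that are not siblings are weakly ordered according to $\tau$ on every common level, and they do not cross.

Two fixed sibling spokes do not cross either. On each common level their traces are equal or comparable in $\prec_\ell$, and in the latter case their order agrees with $\tau$.

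*Step 3: uncrossing.* Initially, call an edge *finished* unless it is a spoke outside $F$. We maintain three properties:

* No edge passes through a vertex.
* Only siblings cross.
* No two finished edges cross.

Let $e=cv$ be an unfinished spoke with root $c$. If it crosses a finished edge, follow $e$ from $v$ to the first such crossing $z$, say with $f$. Then $f$ is a sibling of $e$. Except at $c$, the part of $f$ between $z$ and $c$ meets no vertex, and it meets no edges other than unfinished siblings.

Reroute $e$, starting just before $z$, so that it runs closely alongside $f$ to $c$. The new curve is monotone and crosses only unfinished siblings. In either case, we can now declare $e$ finished.

In terms of the level orders, this step moves the trace of $e$ next to that of $f$ on the levels strictly between $z$ and $c$. Straightening the segments afterwards creates no new pair of crossing edges. So each step takes polynomial time.

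Vertices and fixed edges never move, so all constraints remain satisfied. When all edges are finished, the drawing is a solution. ∎

### 3.4 From a drawing to a schedule

We first put the sweep into a normal form.

**Lemma 7.** Every level planar drawing has a sweep with the following two properties:

* For each cap $v$, no strand with time in $I_v$ reaches above $\gamma(v)$.
* For each cup $v$, no strand with time in $I_v$ reaches below $\gamma(v)$.

*Proof.* Start with any sweep, which we call the old order. We list the strands anew, one at a time. An unlisted strand is *available* if all strands that share a level with it and precede it in the old order have been listed. If we always list an available strand, then strands sharing a level keep their relative order, so the result is a sweep.

An ear is *pending* if exactly one of its spokes has been listed. By (★), the two spokes of an ear $v$ are consecutive among the strands touching $\gamma(v)$. So if $v$ is pending, its unlisted spoke is the first unlisted strand touching $\gamma(v)$ in the old order.

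Let $\alpha$ be the highest level of a pending cup, or $-\infty$ if there is none. Let $\beta$ be the lowest level of a pending cap, or $+\infty$ if there is none. We maintain $\alpha<\beta$, and we always list a strand lying within $[\alpha,\beta]$. This gives the two properties.

Listing such a strand preserves $\alpha<\beta$. Indeed, it makes at most one ear pending: a cap at its upper end or a cup at its lower end.

It remains to find such a strand that is available. If no ear is pending, take the first unlisted strand in the old order.

Otherwise, let $e$ be the first unlisted strand in the old order that touches $\alpha$ or $\beta$. By symmetry, suppose that it touches $\beta$. Then it is the unlisted spoke of a pending cap on $\beta$. It does not touch $\alpha$, because it would then also be a spoke of a cup. So $e$ lies within $[\alpha,\beta]$.

Let $f$ be the first unlisted strand in the old order that lies within $[\alpha,\beta]$. Suppose an unlisted strand $g$ precedes $f$ and shares a level with it. Then $g$ precedes $e$, so it touches neither $\alpha$ nor $\beta$. Hence $g$ also lies within $[\alpha,\beta]$, contradicting the choice of $f$. Thus $f$ is available. ∎

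**Lemma 8.** If the instance has a solution, then some skeleton has a schedule.

*Proof.* Take a solution and a sweep as in Lemma 7. Times are the integer times of this sweep. Call $c\in K$ *present at time $t$* if $t\in I_c$.

*Muted vertices.* Let $v$ be a cap. By (★), no vertex of $K$ on level $\gamma(v)$ is present during $I_v$. No strand with time in $I_v$ contains a vertex above $\gamma(v)$. So the set of present vertices of $K$ above $\gamma(v)$ is the same throughout $I_v$. If this set is nonempty, let $d(v)$ be its lowest member. Define $d(v)$ symmetrically for cups.

Call $d$ *muted at time $t$* if $d=d(v)$ and $t\in I_v$ for some ear $v$. A *pause* is a pair $(d,M)$, where $M$ is a maximal run of consecutive times at which $d$ is muted.

*There are at most $4\kappa$ pauses.* For each pause $(d,M)$, choose an ear $v$ with $d(v)=d$ such that all times in $I_v$ belong to $M$. By symmetry, it suffices to show that a cap is chosen for at most $2\kappa$ pauses.

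For $t\in I_v$, let $u_t$ be the highest present vertex of $K$ below $d$, if there is one. At each end of $I_v$, the vertex $u_t$ is the root of the corresponding spoke of $v$. These two roots differ, so $u_t$ changes during $I_v$. Consider its first change, from time $t$ to time $t+1$. Either $t=\max I_{u_t}$, or $u_{t+1}$ is a higher vertex and $t+1=\min I_{u_{t+1}}$.

In both cases we obtain a vertex $u\in K$ and an endpoint $t^*\in M$ of $I_u$ such that $d$ is the lowest present vertex of $K$ above $u$ at time $t^*$. The pair $(u,t^*)$ determines $d$, and then $M$. There are at most $2\kappa$ such pairs, as claimed.

*The skeleton.* Cut the sequence of times just before and just after each interval $I_c$, $c\in K$, and each pause. This gives at most $10\kappa+1$ pieces, which are the phases. Presence and muting are constant within a phase, so they define a skeleton. Let $\phi(e)$ be the phase containing $\tau(e)$.

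*Properties (S1) and (S2).* The first condition for admission follows from (★). A vertex muted at time $t$ lies above a cap $v$, or below a cup $v$, with $t\in I_v$. By Lemma 7, it is not an end of the strand with time $t$. This proves (S1). Property (S2) holds because the sweep respects $\to$.

*Property (S4).* Let $v$ be an ear, with $a=a_v$ and $b=b_v$. We have $\tau(av)\in I_a$, and $\tau(bv)\notin I_a$ by (★). So $I_v$ contains $\min I_a$ if $v$ is early, and it contains $\max I_a$ otherwise. Twins have disjoint intervals, so exactly one of them is early.

*Property (S3).* By symmetry, let $v$ be a cap, with level $\ell$ and neighbors $a,b$. Let $j$ be a phase between those of its spokes, and choose a time $t\in I_v$ in phase $j$. Let $g$ be a strand that is admitted by $j$ and touches $\ell$.

No end of $g$ in $K$ lies on $\ell$, since no such vertex is present. If $g$ had an end in $K$ above $\ell$, it would touch the level of $d(v)$. This is impossible, since $d(v)$ is present and muted. Hence $g$ is a spoke whose root $c$ is below $\ell$. Moreover,
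$$c\text{ is the only vertex of }K\text{ with level in }[\gamma(c),\ell]\text{ that is present at time }t.\tag{1}$$

Suppose that $c\notin\{a,b\}$. Let $v_0\in K$ be the lowest cap of $\{a,b\}$ chosen in Section 3.1, so $\gamma(v_0)\le\ell$. Neither end of $g$ lies on the cycle $a\,v\,b\,v_0$.

Represent each vertex $u$ by the horizontal bar $I_u\times\{\gamma(u)\}$. Represent each strand $e$ by the vertical segment at $x=\tau(e)$ between the levels of its ends. By (★), two of these sets meet only if they represent a strand and one of its vertices. The cycle therefore yields a simple closed curve $Z$, consisting of four vertical segments and parts of four bars. It lies in the half-plane $y\le\ell$ and contains the bar of $v$.

Consider the upward ray from the point $z=(t,\gamma(c))$.

* By (1), it misses the bars of $a$, $b$ and $v_0$.
* It misses the segments of $av_0$ and $bv_0$, whose upper ends lie on the bar of $v_0$.
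* It misses the segments of $av$ and $bv$. At their times, $a$ or $b$ is the highest present vertex of $K$ below $\ell$, so by (1) neither time equals $t$.

So the ray meets $Z$ only at $(t,\ell)$, where it crosses the bar of $v$. Hence $z$ lies inside $Z$.

The bar of $c$ and the segment of $g$ form a connected set that contains $z$ and is disjoint from $Z$. This set thus lies inside $Z$, and so strictly below level $\ell$. But $g$ touches $\ell$, a contradiction. Therefore $c\in\{a,b\}$, and $j$ is clean for $v$. ∎

**Proof of Theorem 1.** After the preprocessing, enumerate the $2^{O(k\log k)}$ skeletons one at a time and apply Lemma 5 to each. When a schedule is found, return the solution given by Lemma 6. If none is found, there is no solution, by Lemma 8. ∎

## 4. The reductions

### 4.1 Hubs and queries

A *hub system* consists of a graph and a list of *queries*. The vertices of the graph are called *hubs* and have pairwise distinct heights. A query is a word $h_1\cdots h_q$ over the hubs, together with a height different from all hub heights. Every hub must occur in an edge or a query.

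The associated OLP instance is built as follows. The level of a hub is its height. Perturb the query heights so that they become distinct, without passing any hub height. For each query $h_1\cdots h_q$, add leaves $u_1\prec\dots\prec u_q$ at its height, with $u_i$ adjacent to $h_i$. The hubs form a vertex cover. If the hub graph is a forest, so is the instance.

A *layout* assigns a closed interval $I(h)$ of real times to each hub $h$. The hub is *open* at these times. It is *visible* from height $y$ at time $t$ if it is open at $t$ and no hub with height strictly between $y$ and that of $h$ is open at $t$. A layout is *valid* if the following hold.

* Each edge has a *witness*: a time at which both ends are open and no hub of intermediate height is open.
* Each query $h_1\cdots h_q$ has a *reading*: times $t_1\le\dots\le t_q$ such that $h_i$ is visible at $t_i$ from the height of the query.

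**Lemma 9.** The OLP instance has a solution if and only if the hub system has a valid layout.

*Proof.* Given a solution, take a sweep whose strands are the single edges, and put $I(h)=I_h$. By (★), the times of the edges provide the witnesses and the readings.

Conversely, give each edge between hubs its witness time, and give each leaf edge the time of its letter in a reading. Sort the edges by time, breaking ties so that the edges of each query stay in order.

An edge sorted between two edges at a hub $h$ has its time in $I(h)$, so it does not pass through the level of $h$. Since $h$ is alone on its level, the edges at $h$ are consecutive among the edges touching that level. The sorted order therefore induces a linear order of the objects on each level. No two edges change their order, and the leaves appear as prescribed. ∎

### 4.2 Encoding permutations

Fix $m\ge2$ and $r\ge 3$. We build $r$ *blocks*. In each block, $m$ *plugs* will be forced into $m$ *slots*, one plug per slot. A block thus stores a permutation using $O(m)$ hubs.

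For each block $s$, we are given a height $\lambda_s$ and $m$ pairwise nested bounded open intervals $\Delta^s_1,\dots,\Delta^s_m$ containing $\lambda_s$. We call them *ranges*. All $2mr$ endpoints must be distinct from each other and from all query heights. The *middle band* is a closed interval of heights containing all ranges. We omit the superscript $s$ when the block is clear.

**Hubs and edges.** A block has the following $12m+6$ hubs:

* $A_c$ for $1\le c\le m+1$, $B_c$ and $C_c$ for $1\le c\le m$, and $D_c$ for $0\le c\le m$;
* $X_c$ and $Y_c$ for $0\le c\le m+1$;
* for each $i\in[m]$, a path $P_iQ_iR_iS_iT_iU_i$, called plug $i$.

The only other edges are the *walls* $D_cA_{c+1}$ for $0\le c\le m$. So the hub graph is a forest.

The heights of $R_i$ and $S_i$ are the lower and upper endpoints of $\Delta_i$. The other hubs get distinct heights such that, across all blocks and indices,
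$$Y<P<D<T<B<\text{middle band}<C<Q<A<U<X.\tag{2}$$
Within a block, the heights of the $X_c$ increase with $c$, and so do those of the $Y_c$.

**Structural queries.** Block $s$ has the following queries at height $\lambda_s$.

* The *frame query* $Y_1D_0\,w_1\cdots w_m\,A_{m+1}X_m$, where
$$w_c=B_c\,A_c\,X_{c-1}\,C_c\,B_c\,Y_{c+1}\,D_c\,C_c .$$
* For each $i\in[m]$, the query $B_1S_iC_m$.
* If $s<r$, the *transfer query* $X^{s+1}_{m+1}\cdots X^{s+1}_0\;Y^s_{m+1}\cdots Y^s_0$.

**Clause queries.** A clause query has a height $y$ that lies in all ranges of blocks $1$ and $r$. Its word is a concatenation of $r$ two-letter words, one from each block in order, chosen from the table below. Each two-letter word stands for a *literal* about permutations $\pi_1,\dots,\pi_r$ of $[m]$.

| Block | Word | Literal |
|---|---|---|
| $1$ | $S_iY_{a-1}$, with $1\le a\le m$ | $\pi_1(i)<a$ |
| $1<s<r$ | $X_cY_c$, with $1\le c\le m$ | $y\in\Delta^s_j$, where $j=\pi_s^{-1}(c)$ |
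| $1<s<r$ | $X_2Y_1$ | false |
| $r$ | $X_{b+1}S_i$, with $0\le b\le m$ | $\pi_r(i)>b$ |

**Proposition 10.** Consider the hub system with the structural queries and any set of clause queries. It has a valid layout if and only if there are permutations $\pi_1,\dots,\pi_r$ for which every clause query has a true literal.

*Proof of "only if".* Fix a valid layout, together with witnesses and readings.

*Step 1: the slots.* Fix a block. In the reading of its frame query, let $\mu_c$ be the time of $X_{c-1}$, for $1\le c\le m+1$. Let $\eta_c$ be the time of $Y_{c+1}$, for $0\le c\le m$. Let $\omega_c$ be the witness of the wall $D_cA_{c+1}$.

The hub $D_c$ is not open at $\eta_c$, since it would hide $Y_{c+1}$. It is read next, so $I(D_c)$ lies after $\eta_c$. Likewise, $I(A_c)$ lies before $\mu_c$. Hence
$$\eta_0<\omega_0<\mu_1\le\eta_1<\omega_1<\dots<\mu_m\le\eta_m<\omega_m<\mu_{m+1}.$$
Call $(\omega_{c-1},\omega_c)$ *slot $c$*.

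The interval $I(B_c)$ contains the times of letters 1–5 of $w_c$, and $I(C_c)$ contains those of letters 4–8. So consecutive members of the list $I(A_c),I(B_c),I(C_c),I(D_c)$ intersect, and
$$[\omega_{c-1},\eta_c]\subseteq I(A_c)\cup I(B_c)\cup I(C_c),\qquad [\mu_c,\omega_c]\subseteq I(B_c)\cup I(C_c)\cup I(D_c).\tag{3}$$

*Step 2: each plug lies in a slot.* By (2), no hub of type $T,B,R,S,C$ or $Q$ is open at any time $\omega_c$. In particular, $I(B_1)$ lies after $\omega_0$ and $I(C_m)$ lies before $\omega_m$. The query $B_1S_iC_m$ now shows that $I(S_i)$ meets $(\omega_0,\omega_m)$.

The set $I(Q_i)\cup I(R_i)\cup I(S_i)\cup I(T_i)$ is an interval, since adjacent hubs have intersecting intervals. It contains no $\omega_c$. So it lies in a single slot $c$, and we define $\pi(i)=c$.

By (2) and (3), the witness of $P_iQ_i$ is not in $[\mu_c,\omega_c]$, so it is before $\mu_c$. Also, $Q_i$ is not open at $\mu_c$, since it would hide $X_{c-1}$. Thus $I(Q_i)$ lies before $\mu_c$. The same argument with the edge $T_iU_i$ shows that $I(T_i)$ lies after $\eta_c$. Therefore
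$$[\mu_c,\eta_c]\subseteq I(R_i)\cup I(S_i).\tag{4}$$

*Step 3: $\pi$ is a permutation.* The height of the frame query lies in $\Delta_i$. So $S_i$ is not open at $\mu_c$, and $R_i$ is not open at $\eta_c$. By (4), $R_i$ is open at $\mu_c$ and $S_i$ is open at $\eta_c$. Hence the witness of $R_iS_i$ lies in $(\mu_c,\eta_c)$.

Suppose that distinct plugs $i,j$ both lie in slot $c$, with $\Delta_j\subset\Delta_i$. By (4), $R_j$ or $S_j$ is open at the witness of $R_iS_i$. Its height is in $\Delta_i$, a contradiction.

We have now obtained a permutation $\pi_s$ from each block $s$.

*Step 4: passing between blocks.* Let $\theta_s$ be the time of $Y^s_{m+1}$ in the transfer query of block $s$. The following hold for visibility from any height in the middle band.

* **(X)** Let $s>1$ and $1\le c\le m+1$. If $X^s_c$ is visible at a time $t\ge\theta_{s-1}$, then $t>\mu^s_c$.
* **(Y)** Let $s<r$ and $0\le c\le m$. If $Y^s_c$ is visible at a time $t\ge\eta^s_c$, then $t>\theta_s$.

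For (X), note that $X^s_{c-1}$ is open at some time at most $\theta_{s-1}$ and also at $\mu^s_c$. It hides $X^s_c$ whenever it is open. For (Y), note that $Y^s_{c+1}$ is open at $\eta^s_c$ and also at some time at least $\theta_s$. It hides $Y^s_c$ whenever it is open.

*Step 5: the clauses.* Suppose that the first $r-1$ literals of a clause query are false. We show by induction that its $Y$-letter from block $s$ is read after $\theta_s$, for each $s<r$.

For $s=1$, we have $\pi_1(i)\ge a$. So $S_i$ is read after $\omega_{a-1}>\eta_{a-1}$, and (Y) applies to $Y_{a-1}$.

Now let $1<s<r$, and let the two letters of block $s$ be read at times $t\le t'$. By induction, $t>\theta_{s-1}$.

* If the word is $X_2Y_1$, then (X) gives $t>\mu_2>\eta_1$, and (Y) applies.
* If the word is $X_cY_c$, then (X) gives $t>\mu_c$. Suppose that $t'<\eta_c$, and let $j$ be the plug in slot $c$. By (4), one of $R_j,S_j$ is open at $t$. It must be below $y$, since $X_c$ is visible. Similarly, one of them is open at $t'$ and is above $y$. Then $y\in\Delta_j$, although the literal is false. Hence $t'\ge\eta_c$, and (Y) applies.

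Finally, by (X), the letter $X^r_{b+1}$ is read after $\mu^r_{b+1}>\omega^r_b$. So is the letter $S^r_i$. Thus $\pi_r(i)>b$, and the last literal is true.

*Proof of "if".* Let $\pi_1,\dots,\pi_r$ be given. In block $s$, write $\langle c,d\rangle$ for the time $o_s+20c+d$. The *period* of the block runs from $\langle-1,0\rangle$ to $\langle m+3,0\rangle$. Choose the offsets $o_s$ so that the periods are disjoint and in increasing order.

The following table gives the values of $d$ for which a hub is open at $\langle c,d\rangle$. For the hubs of plug $i$, take $c=\pi_s(i)$.

| $A_c$ | $B_c$ | $C_c$ | $D_c$ | $P_i$ | $Q_i$ | $R_i$ | $S_i$ | $T_i$ | $U_i$ |
|---|---|---|---|---|---|---|---|---|---|
| $[0,5]$ | $[3,11]$ | $[9,17]$ | $[15,20]$ | $\{2\}$ | $[2,4]$ | $[4,10]$ | $[10,16]$ | $[16,18]$ | $\{18\}$ |

The interval of $X_c$ ends at $\langle c+1,6\rangle$, and the interval of $Y_c$ begins at $\langle c-1,14\rangle$. Their other endpoints are distinct times chosen as follows.

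* In the gap before the period of block $s$, the intervals of $X^s_{m+1},\dots,X^s_0$ begin, in this order.
* In the gap after it, the intervals of $Y^s_{m+1},\dots,Y^s_0$ end, in this order.
* In a gap between two periods, all these beginnings precede all these ends.

During a period, only hubs of its own block are open. The following statements can be read off from the table and (2).

*Edges.* The five edges of a plug have the witnesses $d=2,4,10,16,18$. Among $A_c,B_c,C_c,D_c$, the hubs open at these times are, respectively,
$$\{A_c\},\quad\{A_c,B_c\},\quad\{B_c,C_c\},\quad\{C_c,D_c\},\quad\{D_c\}.$$
None lies between the ends of the edge in question. The wall $D_cA_{c+1}$ has the witness $\langle c,20\rangle$.

*Structural queries.* Read $w_c$ at $d=3,5,6,9,11,14,15,17$. Read the prefix $Y_1D_0$ at $\langle0,14\rangle$ and $\langle0,15\rangle$. Read the suffix $A_{m+1}X_m$ at $\langle m+1,5\rangle$ and $\langle m+1,6\rangle$.

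Read $B_1S_iC_m$ at $\langle1,3\rangle$, $\langle\pi_s(i),11\rangle$ and $\langle m,17\rangle$. In a transfer query, read each $X$-hub when its interval begins and each $Y$-hub when its interval ends.

*Clause queries.* Let $y$ be the height of the query, and let plug $j$ lie in slot $c$. From height $y$:

1. Each $X$-hub is visible when its interval begins, and each $Y$-hub when its interval ends.
2. $Y_c$ is visible at $\langle c,1\rangle$, and $X_c$ is visible at $\langle c,19\rangle$.
3. If $y\in\Delta_j$, then $X_c$, $S_j$ and $Y_c$ are visible at $\langle c,7\rangle$, $\langle c,11\rangle$ and $\langle c,13\rangle$, respectively.

Fact 3 always applies in blocks $1$ and $r$. Choose a block $s$ whose literal is true, and read the query as follows.

* Read both letters of block $s$ within its period. The truth of the literal and Fact 3 allow this in the correct order.
* For each earlier block, read the first letter within its period, using Fact 2 or 3. Read the $Y$-letter when its interval ends.
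* For each later block, read the $X$-letter when its interval begins. Read the second letter within its period, using Fact 2 or 3.

These times are increasing, so the layout is valid. ∎

### 4.3 Proof of Theorem 2

Let $\Gamma$ be a graph on $[m]\times[m]$, with $m\ge2$. Delete all edges between vertices with the same first coordinate, which does not change the answer. Take $r=4$ and
$$\begin{aligned}
\Delta^2_j&=(-j,\;4j-1), & \lambda_2&=0,\\
\Delta^3_j&=(4j+1,\;10m-j), & \lambda_3&=4m+4,\\
\Delta^s_j&=(-10sm-j,\;10sm+j), & \lambda_s&=0\qquad(s\in\{1,4\}).
\end{aligned}$$
Write $\rho_s=\pi_s^{-1}$. For $i,a,c,j\in[m]$, $0\le b\le m$ and $j'\in\{j,j+1\}$, let $\mathrm{Cl}(i,a,b,c,j,j')$ be the clause query
$$S^1_iY^1_{a-1}\;X^2_cY^2_c\;X^3_cY^3_c\;X^4_{b+1}S^4_i\qquad\text{at height }y=2(j+j').$$
The ranges and heights meet the requirements of Section 4.2. The two middle literals are $y<4\rho_2(c)-1$ and $y>4\rho_3(c)+1$. So the clause says
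$$\pi_1(i)<a\quad\vee\quad\rho_2(c)>j\quad\vee\quad\rho_3(c)<j'\quad\vee\quad\pi_4(i)>b .$$

We use three families of clauses.

1. Take $\mathrm{Cl}(1,1,m,c,j,j+1)$ for all $c,j$. The first and last literals are false, so the family holds exactly when $\rho_3(c)\le\rho_2(c)$ for all $c$. Since both maps are permutations, this means $\rho_2=\rho_3=:\rho$.

2. Take $\mathrm{Cl}(i,a,a-1,1,j,j)$ for all $i,a,j$. Given the first family, only the clauses with $j=\rho(1)$ can fail. They hold exactly when $\pi_4(i)\ge\pi_1(i)$ for all $i$, which means $\pi_1=\pi_4=:\pi$.

3. Take $\mathrm{Cl}(i,a,a,c,j,j)$ whenever $(i,a)$ and $(c,j)$ are distinct and non-adjacent in $\Gamma$. Given the first two families, this clause says that $\pi(i)\ne a$ or $\rho(c)\ne j$. The clauses with $i=c$ say that $\pi=\rho$. The remaining ones then say that $\{(i,\pi(i)):i\in[m]\}$ is a clique.

By Proposition 10 and Lemma 9, the resulting OLP instance is equivalent to the given instance. It is a forest of polynomial size, and its $4(12m+6)=48m+24$ hubs form a vertex cover. ∎

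### 4.4 Proof of Theorem 3

Let the variables be $z_2,\dots,z_{N+1}$. Discard all clauses that contain a variable together with its negation. Take $m=2$ and $r=N+2$. For $1<s<r$, put
$$\Delta^s_1=(10s+2,\;10s+4),\qquad \Delta^s_2=(-s,\;10s+5),\qquad\lambda_s=10s+3 .$$
For $s\in\{1,r\}$, put $\Delta^s_j=(-20rs-j,\;20rs+j)$ and $\lambda_s=0$.

All clause queries will have height $0$. In a middle block, only the range of plug $2$ contains $0$, so $X_cY_c$ stands for the literal $\pi_s(2)=c$. We regard $z_s$ as true exactly when $\pi_s(2)=1$.

For each clause of the formula, create a clause query as follows.

* In blocks $1$ and $r$, use $S_1Y_0$ and $X_3S_1$, respectively. Both literals are false.
* In a middle block $s$, use $X_1Y_1$ if the clause contains $z_s$, use $X_2Y_2$ if it contains $\neg z_s$, and use $X_2Y_1$ otherwise.

By Proposition 10 and Lemma 9, the OLP instance has a solution exactly when the formula is satisfiable. It is a forest with $30(N+2)$ hubs.

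For the kernel bound we use the following theorem of Dell and van Melkebeek [4]. Let $d\ge3$ and $\varepsilon>0$. Unless coNP $\subseteq$ NP/poly, no polynomial-time algorithm maps $d$-SAT instances with $N$ variables to equivalent instances of any fixed problem with $O(N^{d-\varepsilon})$ bits.

Our reduction, followed by a kernel of size $O(k^q)$ for OLP, CLP or PLP, would be such an algorithm for every $d>\max(q,2)$. ∎
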